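# A short proof that elliptic curves with prescribed torsion have bounded average analytic rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho and Jeong proved under GRH that elliptic curves over $\mathbb Q$ with a prescribed torsion subgroup have bounded average analytic rank. We give one short proof for all fifteen torsion groups. It needs no asymptotic count of curves, no class numbers, no Eichler–Selberg trace formula and no second moment. It also gives smaller bounds.

## 1. Introduction

Every elliptic curve $E/\mathbb Q$ has a unique equation $y^2=x^3+Ax+B$ with $A,B\in\mathbb Z$ such that no prime $\ell$ satisfies $\ell^4\mid A$ and $\ell^6\mid B$. Its height is $H(E)=\max(|A|^3,B^2)$. Write $r(E)$ for its analytic rank and $N(E)$ for its conductor.

Let $G$ be one of the fifteen groups in Mazur's torsion theorem [Maz]. Let $\mathcal E_G(X)$ be the set of curves with $H(E)\le X$ for which $G$ embeds in $E(\mathbb Q)$, and put
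$$\bar r(G)=\limsup_{X\to\infty}\frac1{|\mathcal E_G(X)|}\sum_{E\in\mathcal E_G(X)}r(E).$$
Harron and Snowden [HS] showed that $|\mathcal E_G(X)|\asymp X^{1/d(G)}$, with $d(G)$ as in Table 1. GRH will mean the Riemann hypothesis for the $L$-functions of elliptic curves over $\mathbb Q$.

### Previous results

Cho and Jeong [CJ, Theorem 1] proved under GRH that $\bar r(G)<\infty$, and that $\bar r(G)\le \frac12+5d(G)$ when $|G|\ge5$. For the seven groups with $d(G)>6$ they assumed two moment conditions. A corrigendum later repaired an error and removed these conditions (see [CJP, §1]). Cho, Jeong and Park [CJP] treated number fields. Over $\mathbb Q$ they obtained $\frac12+3d(G)$ for $|G|\ge 5$.

For trivial $G$, the bounds of Brumer [Br], Heath-Brown [HB] and Young [Y] are better than ours. Young also treated some torsion families under further hypotheses, including GRH for Dirichlet $L$-functions.

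**Table 1.** Upper bounds for $\bar r(G)$. Here $C_m=\mathbb Z/m\mathbb Z$.

| $G$ | $d(G)$ | [CJ] | [CJP] | this paper |
|---|---|---|---|---|
| $C_1$ | $6/5$ | | | $4$ |
| $C_2$ | $2$ | $9.5$ | | $4$ |
| $C_3$ | $3$ | $18.5$ | | $4$ |
| $C_4$ | $4$ | $18.5$ | | $4.75$ |
| $C_2\times C_2$ | $3$ | $10.5$ | | $5.5$ |
| $C_5,\ C_6,\ C_2\times C_4$ | $6$ | $30.5$ | $18.5$ | $7$ |
| $C_7,\ C_8,\ C_2\times C_6$ | $12$ | $60.5$ | $36.5$ | $12$ |
| $C_9,\ C_{10}$ | $18$ | $90.5$ | $54.5$ | $17$ |
| $C_{12},\ C_2\times C_8$ | $24$ | $120.5$ | $72.5$ | $22$ |

**Theorem.** *Assume GRH. For each of the fifteen groups $G$, $\bar r(G)$ is at most the number in the last column of Table 1. In particular, if $|G|\ge5$ then*
$$\bar r(G)\le 2+\tfrac56\,d(G)<\tfrac12+5d(G).$$

No moment condition is assumed.

### What is new

The proofs in [CJ] and [CJP] count the curves satisfying each local condition at $p$, with a power-saving error term. The main terms are weighted Hurwitz class numbers. Their first and second moments are then estimated using the Kaplan–Petrow form of the Eichler–Selberg trace formula, Deligne's bound and, since the corrigendum, a prime number theorem for Hecke eigenforms.

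We replace this by three observations.

1. The curves are indexed by pairs of integers $(s,t)$. For fixed $s$, the set of admissible $t$ is a signed sum of a few arithmetic progressions. So the average of $a_p$ is governed by one complete sum modulo $p$, and no main term has to be computed.
2. For the eight groups with $d(G)\le 6$, the equation is at most quadratic in $t$. The complete sum is then $0$ or $-1$.
3. The prime squares in the explicit formula can be bounded trivially. This costs only $\frac12$, and we gain more than that by bounding the conductor by the radical of the discriminant polynomial.

The resulting proof of [CJ, Theorem 1], as stated there, uses only the explicit formula, Mazur's theorem, the classical normal forms and textbook facts. To remove the moment conditions for the other seven groups, we apply Deligne's theorem once. The bounds in Table 1 for $G\ne C_1$ also appear to be new under this hypothesis. We do not treat number fields or higher moments of the rank.

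Several ingredients have precedents. Averaging the explicit formula over an integer parameter, with complete sums bounded by Deligne's theorem, is the method of Fouvry–Pomykała [FP], Michel [Mic] and Silverman [Sil]. Quadratic character sums are used for first moments by Miller [Mil]. That non-minimality is bounded and that curves with extra torsion are negligible are ideas from [HS] and [CKV]; we prove what we need.

Implied constants depend only on $G$.

## 2. Two classical tools

### The explicit formula

Let $Y\ge3$ and $w(x)=\max(0,1-\log x/\log Y)$. Let $\alpha_p,\beta_p$ be the inverse roots of the Euler factor of $E$ at $p$, so that $\alpha_p+\beta_p=a_p(E)$ and $|\alpha_p|,|\beta_p|\le\sqrt p$. Write the nontrivial zeros of the $L$-function as $1+i\gamma$. The explicit formula ([Mes]; see also [Bo, Lemma 2.1]) gives
$$\log Y\sum_\gamma\left(\frac{\sin(\frac12\gamma\log Y)}{\frac12\gamma\log Y}\right)^2=\log N(E)-2\sum_{p}\sum_{k\ge1}(\alpha_p^k+\beta_p^k)\frac{\log p}{p^k}w(p^k)+O(1).$$
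Under GRH the left side is at least $r(E)\log Y$. By Mertens' estimate and partial summation,
$$\sum_p\frac{\log p}{p}\,w(p^k)=\frac{\log Y}{2k}+O(1)\qquad(k=1,2).\tag{1}$$
So the terms with $k=2$ contribute at most $\log Y+O(1)$. Those with $k\ge3$ contribute $O(1)$. Hence
$$r(E)\log Y\le\log N(E)+\log Y-2\sum_{p\le Y}a_p(E)\frac{\log p}{p}w(p)+O(1).\tag{2}$$
Taking $Y=3$ shows that $r(E)\ll\log N(E)$.

### Normal forms

For each $G$ there are positive integers $u\le v$ and $n$, and a family
$$E_{s,t}:\ y^2=x^3+f(s,t)x+g(s,t),\qquad f,g\in\mathbb Z[s,t],\qquad \Delta=4f^3+27g^2,$$
with the following properties.

* **(F1)** When $s,t$ have weights $u,v$, the polynomials $f,g$ are homogeneous of degrees $4n,6n$. Their only common zero in $\mathbb C^2$ is the origin. Either $n=1$ or $u=v=1$, and $d(G)=12n/(u+v)$.
* **(F2)** The pairs $(s,t)\in\mathbb Q^2$ with $\Delta(s,t)\neq0$, modulo $(s,t)\sim(\lambda^us,\lambda^vt)$ for $\lambda\in\mathbb Q^\times$, correspond bijectively to the $\mathbb Q$-isomorphism classes of pairs $(E,\ G\hookrightarrow E(\mathbb Q))$. The curve attached to $(s,t)$ is $E_{s,t}$.

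Let $\Delta_0$ be the product of the distinct irreducible factors of $\Delta$ in $\mathbb Z[s,t]$, and let $c$ be its weighted degree.

For $|G|\ge5$ we have $u=v=1$, and $E_{s,t}$ is the universal curve over a modular curve isomorphic to $\mathbb P^1$. It is semistable, which means that $f$ and $g$ are coprime. See [Ku, Table 3] and [HS, §3]. The $j$-map has degree $12n$, there are no elliptic points, and the cusps are the $c$ zeros of $\Delta_0$. The genus formula $0=1+\frac{12n}{12}-\frac c2$ therefore gives
$$c=2n+2\qquad(|G|\ge5).\tag{3}$$

We need explicit equations only for the eight groups with $n=1$. Table 2 gives them in the form $y^2=F(x)$. Completing the cube and rescaling by powers of $3$ gives $f$ and $g$. Each $F$ has degree at most two in $t$. For use in §4 we write
$$F=Qt^2+Q_1t+Q_0,\qquad D=Q_1^2-4QQ_0.$$

**Table 2.**

| $G$ | $F$ | $u,v$ | $\Delta_0$, up to a constant | $c$ | $Q$ | $D$ |
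|---|---|---|---|---|---|---|
| $C_1$ | $x^3+sx+t$ | $4,6$ | $4s^3+27t^2$ | $12$ | $0$ | $1$ |
| $C_2$ | $x(x^2+sx+t)$ | $2,4$ | $t(s^2-4t)$ | $8$ | $0$ | $x^2$ |
| $C_3$ | $x^3+(sx+t)^2$ | $1,3$ | $t(4s^3-27t)$ | $6$ | $1$ | $-4x^3$ |
| $C_4$ | $x^3+tx^2+s^2(x+t)^2$ | $1,2$ | $st(s^2-4t)$ | $5$ | $s^2$ | $x^4$ |
| $C_2\times C_2$ | $x(x+s)(x+t)$ | $2,2$ | $st(s-t)$ | $6$ | $0$ | $x^2(x+s)^2$ |
| $C_5$ | $x^3-4stx^2+((s-t)x-4s^2t)^2$ | $1,1$ | $st(t^2-11st-s^2)$ | $4$ | $(x+4s^2)^2$ | $-4x^5$ |
| $C_6$ | $x^3+(t(x+s^2)+s^3)^2$ | $1,1$ | $s(s+t)(t-3s)(3s+2t)$ | $4$ | $(x+s^2)^2$ | $-4x^3(x+s^2)^2$ |
| $C_2\times C_4$ | $x(x+s^2)(x+t^2)$ | $1,1$ | $st(s^2-t^2)$ | $4$ | $x(x+s^2)$ | $-4x^3(x+s^2)^2$ |

These are the usual normal forms, obtained for $G\ne C_1$ by moving a marked point $P$ to $x=0$. This gives the rows $C_2$ and $C_2\times C_2$ at once. If $2P\neq0$ and $y=mx+k$ is the tangent at $P$, then $F=x^3+qx^2+(mx+k)^2$. The point $P$ has order $3$, $4$ or $5$ exactly when $q=0$, $k=mq$ or $q^3=4k(mq-k)$, respectively. The row $C_6$ adds the point $(-s^2,0)$ to the row $C_3$. The last row adds a half $(st,st(s+t))$ of $(0,0)$ to the row $C_2\times C_2$. In every row, $F$ has a triple root only when $s=t=0$, as (F1) requires.

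## 3. From curves to arithmetic progressions

Call $(s,t)\in\mathbb Z^2$ *primitive* if no prime $\ell$ satisfies $\ell^u\mid s$ and $\ell^v\mid t$. Each class in (F2) contains a primitive pair, unique up to $\lambda=\pm1$. Put $\|(s,t)\|=\max(|s|^{1/u},|t|^{1/v})$.

For a primitive pair with $\Delta(s,t)\ne0$, let $e=e(s,t)$ be the largest integer with $e^4\mid f(s,t)$ and $e^6\mid g(s,t)$. Then
$$H(E_{s,t})=e^{-12}\max\big(|f(s,t)|^3,\,g(s,t)^2\big).$$

By (F1) and the Nullstellensatz, there are positive integers $R$ and $m$, with $6\mid R$, such that
$$Rs^m\ \text{ and }\ Rt^m\ \text{ lie in the ideal }(f^3,g^2)\text{ of }\mathbb Z[s,t].\tag{4}$$

**Lemma 1.** *For primitive $(s,t)$ with $\Delta(s,t)\neq0$,*
$$e(s,t)\mid R,\qquad H(E_{s,t})\asymp\|(s,t)\|^{12n},\qquad N(E_{s,t})\ll\|(s,t)\|^{c}.$$

*Proof.* For $\ell$ a prime or $\infty$, put $\|(s,t)\|_\ell=\max(|s|_\ell^{1/u},|t|_\ell^{1/v})$. The multipliers of $f^3$ and $g^2$ in (4) may be taken weighted homogeneous. Hence
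$$|R|_\ell\,\|(s,t)\|_\ell^{12n}\le K_\ell\max\big(|f(s,t)|_\ell^3,\,|g(s,t)|_\ell^2\big),$$
where $K_\infty$ is a constant and $K_\ell=1$ for primes $\ell$.

Let $\ell$ be prime. Primitivity gives $\|(s,t)\|_\ell>1/\ell$, and it gives $\|(s,t)\|_\ell=1$ if $u=v=1$. So in all cases $\|(s,t)\|_\ell^n>1/\ell$, and thus $|R|_\ell\,\ell^{-12}<|e|_\ell^{12}$. This says that $12(\operatorname{ord}_\ell e-1)<\operatorname{ord}_\ell R$, so $e\mid R$.

The case $\ell=\infty$ now gives the lower bound for $H$. The upper bound follows from homogeneity.

At a prime $p\nmid R$ the equation of $E_{s,t}$ is minimal, since $p\nmid 6e$. If the reduction is bad, then $p\mid\Delta_0(s,t)$. If it is additive, then $p$ divides $f(s,t)$ and $g(s,t)$, and hence $s$ and $t$ by (4). In that case $p^2\mid\Delta_0(s,t)$, because $\Delta_0$ has degree $c>v$ and so has no linear terms. Conductor exponents are at most $8$, and at most $2$ for $p\geq5$. Therefore $N(E_{s,t})$ divides $R^8\Delta_0(s,t)$. ∎

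Let $X$ be large, put $T=X^{1/(12n)}$, and define
$$\mathcal P=\{(s,t)\text{ primitive}:\ s\neq0,\ \Delta(s,t)\ne0,\ H(E_{s,t})\le X\}.$$
By Lemma 1, all pairs in $\mathcal P$ satisfy $s\ll T^u$ and $t\ll T^v$. Conversely, for a small fixed $\varepsilon>0$, the set $\mathcal P$ contains every primitive pair with $\Delta\neq0$ in the box $[1,\varepsilon T^u]\times[1,\varepsilon T^v]$. In this box the proportion of imprimitive pairs is at most $\sum_\ell\ell^{-2}<1$, and only $O(T^u)$ pairs have $\Delta=0$. Thus
$$|\mathcal P|\asymp T^{u+v}=X^{1/d(G)}.\tag{5}$$

**Lemma 2.** *The average of $r(E)$ over $\mathcal E_G(X)$ and the average of $r(E_{s,t})$ over $\mathcal P$ differ by $o(1)$.*

*Proof.* Call $E\in\mathcal E_G(X)$ *exceptional* if $E(\mathbb Q)_{\rm tors}\not\cong G$, or if $E\cong E_{0,t}$ for some $t$. By (F2) and Lemma 1, $|\mathcal E_{G'}(X)|\ll X^{1/d(G')}$ for each of Mazur's groups $G'$. Table 1 shows that $d(G')>d(G)$ whenever $G'\supsetneq G$. There are also only $O(T^v)$ curves $E_{0,t}$ of height at most $X$. So the number of exceptional curves is $O(X^{-\delta}|\mathcal P|)$ for some $\delta>0$.

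Each exceptional curve has rank $O(\log X)$ by (2), and comes from $O(1)$ pairs by (F2). Removing these curves therefore changes both averages by $o(1)$.

Since $\operatorname{Aut}_{\mathbb Q}(E)=\{\pm1\}$, every other curve comes from exactly $|\operatorname{Aut}(G)/\{\pm1\}|$ classes in (F2). Each such class contains two pairs of $\mathcal P$ if $u$ is odd, and one if $u$ is even (then $v$ is even too). So all the remaining curves occur with the same multiplicity. ∎

The next lemma is the only equidistribution statement we need. Let $\mathcal P_s=\{t:(s,t)\in\mathcal P\}$, and let $\tau(s)$ be the number of positive divisors of $s$.

**Lemma 3.** *Let $p\nmid Rs$ be prime, and let $h:\mathbb Z/p\mathbb Z\to\mathbb R$ have mean $\bar h$. Then*
$$\sum_{t\in\mathcal P_s}h(t)=\bar h\,|\mathcal P_s|+O\big(\tau(s)\,p\max|h|\big).$$

*Proof.* Subtracting $\bar h$, we may assume $\bar h=0$. Split the integers $t$ into classes modulo $R^6$. On each class, the largest divisor $e$ of $R$ with $e^4\mid f(s,t)$ and $e^6\mid g(s,t)$ is constant. By Lemma 1 it equals $e(s,t)$ whenever the latter is defined. So within this class, $\mathcal P_s$ is cut out by primitivity and the conditions
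$$\Delta(s,t)\ne0,\qquad |f(s,t)|^3\le e^{12}X,\qquad g(s,t)^2\le e^{12}X.$$
These conditions involve polynomials in $t$ of bounded degree, so they define $O(1)$ intervals. The indicator function of primitivity is $\sum\mu(k)$, summed over $k\geq1$ with $k^u\mid s$ and $k^v\mid t$.

Hence our sum is a signed sum of $O(\tau(s))$ sums of $h$ over finite arithmetic progressions. Each has a common difference $\operatorname{lcm}(R^6,k^v)$ with $k\mid s$, and this is prime to $p$. Any $p$ consecutive terms of such a sum add up to zero. So each sum has absolute value at most $p\max|h|$. ∎

## 4. The complete sum

For $p\nmid R$, let $\chi$ be the Legendre symbol modulo $p$, and put
$$a_p(s,t)=-\sum_{x\in\mathbb F_p}\chi\big(x^3+f(s,t)x+g(s,t)\big).$$
This depends only on $(s,t)$ modulo $p$. We have $|a_p(s,t)|\le2\sqrt p$ by Hasse's bound, the value being $0$ or $\pm1$ if the cubic has a repeated root. For $(s,t)\in\mathcal P$ the equation is minimal at $p$, so $a_p(E_{s,t})=a_p(s,t)$.

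**Lemma 4.** *If $p\nmid Rs$, then*
$$\Big|\sum_{t\in\mathbb F_p}a_p(s,t)\Big|\le(2n-2)p+O(\sqrt p).$$

*Proof for $n=1$.* Since $p\ge5$, we have $a_p(s,t)=-\sum_x\chi(F(x))$, with $F$ as in Table 2. We sum over $t$ first. If the polynomial $Qt^2+Q_1t+Q_0\in\mathbb F_p[t]$ is not a nonzero constant, the standard evaluation is
$$\sum_{t\in\mathbb F_p}\chi(Qt^2+Q_1t+Q_0)=\chi(Q)\,(p\,\mathbf 1_{D=0}-1).$$
In Table 2, no value of $x$ makes $F$ a nonzero constant in $t$. Also, the conditions $D(x)=0$ and $Q(x)\ne0$ hold together exactly when $x=0$ and $Q(0)\neq0$. Therefore
$$\sum_{t\in\mathbb F_p} a_p(s,t)=\sum_{x\in\mathbb F_p}\chi(Q(x))-p\,\chi(Q(0)).$$
This is $0$ in the first five rows, where $Q$ does not depend on $x$. It is $(p-1)-p=-1$ for $C_5$ and $C_6$. For $C_2\times C_4$ it is $\sum_x\chi(x(x+s^2))=-1$. ∎

The seven groups with $n\geq2$ are exactly those for which [CJ, Theorem 1] assumes moment conditions. The first of these conditions says that $\sum a_p(s,t)=O(p^{3/2})$, where the sum is over all $(s,t)\in\mathbb F_p^2$ with $\Delta(s,t)\ne0$. For these groups $a_p(\lambda s,\lambda t)=a_p(s,t)$ for $\lambda\in\mathbb F_p^\times$. So that sum equals $(p-1)\big(\sum_t a_p(s,t)+O(\sqrt p)\big)$ for any fixed $s\neq0$, and the condition implies Lemma 4 at once.

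To avoid assuming the condition, we use the Riemann hypothesis over function fields.

**Theorem** (Grothendieck, Deligne; see [U, Lecture 1, Theorem 9.3]). *Consider a nonconstant elliptic curve over $\mathbb F_p(t)$ with conductor $\mathfrak n$. Its $L$-function, written as an Euler product in which a place of degree $k$ contributes a factor in $z^k$, is a polynomial in $z$ of degree $\deg\mathfrak n-4$. All its inverse roots have absolute value $p$.*

*Proof of Lemma 4 for $n\ge2$.* Fix $s$ and regard $E_{s,t}$ as a curve over $\mathbb F_p(t)$. After rescaling $x$ and $y$ by $t^{2n}$ and $t^{3n}$, its fibre at $t=\infty$ is $E_{0,1}$.

By (4), the forms $f$ and $g$ have no common zero in $\mathbb P^1(\overline{\mathbb F}_p)$. So $f^3/g^2$ is nonconstant, and we have an elliptic curve with nonconstant $j$-invariant. For the same reason every fibre is smooth or nodal, so the equations are minimal. The nodal fibres lie over zeros of $\Delta_0$. Thus $\deg\mathfrak n-4\le c-4=2n-2$ by (3).

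By the Euler product, the coefficient of $z$ in the $L$-function is $\sum_{t\in\mathbb F_p}a_p(s,t)+a_p(0,1)$. By the theorem just quoted, it has absolute value at most $(2n-2)p$. ∎

## 5. Proof of the Theorem

Fix a prime $p\nmid R$. Since $0<|s|\ll T^u$ on $\mathcal P$, there are $O(T^{u+v}/p)$ pairs in $\mathcal P$ with $p\mid s$. For these pairs we use Hasse's bound. For every other $s$ we apply Lemmas 3 and 4 with $h(t)=a_p(s,t)$. Using (5) and $\sum_{0<|s|\ll T^u}\tau(s)\ll T^u\log T$, we obtain
$$\frac1{|\mathcal P|}\Big|\sum_{(s,t)\in\mathcal P}a_p(E_{s,t})\Big|\le 2n-2+O\big(p^{-1/2}+p^{3/2}\,T^{-v}\log T\big).\tag{6}$$

Now average (2) over $\mathcal P$. Lemma 1 gives $\log N(E_{s,t})\le c\log T+O(1)$. The primes dividing $R$ contribute $O(1)$. For the other primes we use (6) and (1), together with
$$\sum_p p^{-3/2}\log p\ll1,\qquad\sum_{p\le Y}p^{1/2}\log p\ll Y^{3/2}.$$
This gives
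$$\frac{\log Y}{|\mathcal P|}\sum_{(s,t)\in\mathcal P}r(E_{s,t})\le c\log T+\log Y+(2n-2)\log Y+O\big(1+Y^{3/2}\,T^{-v}\log T\big).$$

Choose $Y=(T^v/\log T)^{2/3}$, so that the error term is $O(1)$. Divide by $\log Y$ and let $X\to\infty$. By Lemma 2,
$$\bar r(G)\le\frac{3c}{2v}+2n-1.$$

For the five groups of order at most $4$, Table 2 gives the values $4,\ 4,\ 4,\ \frac{19}4,\ \frac{11}2$. For $|G|\ge5$ we have $v=1$, $c=2n+2$ and $d(G)=6n$, so
$$\bar r(G)\le 5n+2=\tfrac56\,d(G)+2.\qquad∎$$
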